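# Floquet-engineered sweet plateaus in a flux-modulated fluxonium qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

Periodic flux modulation can make a fluxonium qubit insensitive to DC flux and drive amplitude, but known working points do so only to first order. We show, within the standard two-level model, that this protection extends to all orders. For a tangent-shaped modulation we obtain the quasienergies in closed form. Their splitting locks to half the drive frequency, with an error exponentially small in the period, over a whole region of bias, amplitude and tunnel splitting. We prove a limit on the flatness that any waveform can produce, and show that the tangent drive saturates its integrated form. The tangent drive is unbounded, so we also construct square-wave drives of arbitrarily small amplitude that give exact double sweet spots of any order at any bias. These reduce the worst-case flux dephasing over a fixed parameter window by a factor that diverges in the weak-noise limit, at an arbitrarily small cost in dielectric loss.

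## I. Introduction

Flux-tunable superconducting qubits dephase quickly when they are biased away from a symmetry point. Periodic modulation can restore coherence by creating dynamical sweet spots, at which the quasienergy splitting is stationary [1–3]. Mundada *et al.* [1] realized a double sweet spot in a fluxonium, stationary in both the DC flux and the modulation amplitude. It raised the Ramsey time from 0.63 to 23 μs, while $T_1$ fell from 91 to 26 μs.

Later work has added second tones [4–6], found triple sweet spots [5], and extended the idea to coupled fluxonia [7]. Most recently, Yang *et al.* [8] optimized general waveforms numerically and mapped the trade-off between relaxation and dephasing. These working points are defined by vanishing first derivatives. A drift or calibration error therefore brings back a dephasing rate linear in the noise amplitude.

Here we remove the restriction to first order and determine how flat the splitting can be made. We give an exactly solvable drive with an exponentially flat plateau, a limit that holds for every waveform, and weak drives with double sweet spots of arbitrary order. The work is analytical, and the numbers quoted for our drives are evaluations of displayed formulas.

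The underlying mechanism is the spin echo. If one period exchanges two orthogonal states, its propagator is traceless whatever phases the states acquire, and the splitting is exactly half the drive frequency. Robust exchanges have a long history. Tangential sweeps were used for adiabatic inversion in magnetic resonance [9], chirped pulses have been used for dynamical decoupling [10], and approximate inversion of an ensemble by one real control has been proved [11,12]. Our weak drives adapt the iterative composite pulses of Tycko and Pines [13]. To our knowledge, the closed-form spectrum, the flatness limits, and the exact higher-order double sweet spots with their rate bound are new.

Section II introduces the model and the solvable drive. Section III gives the limits on flatness, Sec. IV constructs the weak drives, and Sec. V treats their coherence. The proofs are in the Appendices.

## II. The locked Floquet-fluxonium qubit

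We use the two-level description of Refs. [2,5,8], with $\hbar=k_B=1$:

$$
H(t)=\frac{\Delta}{2}\sigma_x+\frac{B+u(t)}{2}\sigma_z . \tag{1}
$$

Here $\Delta>0$ is the splitting at half flux, and $B$ is proportional to the DC offset from half flux. The real modulation $u$ has period $T=2\pi/\Omega$. An amplitude error multiplies $u$ by $1+g$. The undriven qubit frequency is $\omega_q=\sqrt{\Delta^2+B^2}$.

The one-period propagator $U$ determines the quasienergy splitting $\epsilon\in[0,\Omega]$ through

$$
D\equiv\tfrac12\operatorname{tr}U=\cos\frac{\epsilon T}{2},
\qquad
\Big|\epsilon-\frac{\Omega}{2}\Big|\le\frac{\Omega}{2}|D| . \tag{2}
$$

We call the qubit *locked* where $|D|\ll1$. Since $U^2=2DU-1$, we have $\|U^{2m}-(-1)^m\|\le 2m|D|$. A locked qubit thus returns every state after two periods, and storage requires no ramp into the Floquet basis.

Consider the modulation

$$
u(t)=A\tan(\Omega t/2),\qquad A>0 . \tag{3}
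$$

It sweeps the qubit slowly through the avoided crossing and then resets. We define it as the limit of the waveforms clipped at $\pm L$ as $L\to\infty$. Appendix A shows that, for all parameter values and without a rotating-wave approximation,

$$
\boxed{\;
\cos\frac{\epsilon T}{2}
=\frac{\operatorname{Re}\cos\!\Big[\tfrac{T}{2}\sqrt{\Delta^2+(B+iA)^2}\Big]}{\cosh(AT/2)}\;}
\tag{4}
$$

The denominator grows faster with $T$ than the numerator, which gives

$$
|D|\le 2e^{-\lambda T},\qquad
\Big|\epsilon-\frac\Omega2\Big|\le\Omega\,e^{-\lambda T},\qquad
\lambda=\frac{A\Delta^2}{4(\Delta^2+A^2+B^2)} . \tag{5}
$$

For large $\lambda T$, every $n$th derivative of $\epsilon$ with respect to $B$ and $A$ is at most $C_nT^{n-1}e^{-\lambda T}$, where $C_n$ depends only on $n$.

No parameter has to be tuned. The splitting is set by the clock of the generator, and it is insensitive to $\Delta$ as well as to bias and amplitude. For example, take $A=\Delta$ and $\Delta T=120$. Then $\epsilon$ stays within $10^{-7}\Delta$ of $\Omega/2$ for all $|B|\le\Delta/2$. Over the same interval the undriven frequency changes by $0.118\Delta$.

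The drive (3) is an idealization. Clipping it changes $D$ by at most $(2/\pi)\Delta TA/L$, and a real circuit limits $L$ through its higher levels. Section IV gives drives without this problem.

## III. Limits on the quasienergy spectrum

Let $u$ now be any integrable periodic waveform, or the limit (3). We measure flatness on a window $|B-B_0|\le W$ by

$$
V=T\,(\max\epsilon-\min\epsilon).
$$

Appendix B shows that for every $y>\Delta$, with $\kappa=\sqrt{y^2-\Delta^2}$,

$$
\ln\frac8V\le
\frac{\pi}{2\arctan(W/y)}
\Big[\frac{(y-\kappa)T}{2}+\ln4-2\ln\big(1-e^{-\kappa T/2}\big)\Big]. \tag{6}
$$

In particular, no drive makes the splitting exactly constant on an interval. Letting $T\to\infty$ and then $y\to\infty$ gives

$$
\limsup_{T\to\infty}\frac1T\ln\frac1V\le\frac{\pi\Delta^2}{8W}. \tag{7}
$$

Exponential flatness is therefore the best possible. For $B_0=0$ and $A=\sqrt{\Delta^2+W^2}$, Eq. (5) gives the exponent $\Delta^2/(8\sqrt{\Delta^2+W^2})$. This is within a factor $\pi\sqrt{1+\Delta^2/W^2}$ of the limit.

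The constant $\pi/8$ is sharp for wide windows. Let $V_*$ be the infimum of $V$ over all waveforms and put $\nu=\Delta^2T/W$. If first $W/\Delta\to\infty$ at fixed $\nu$, and then $\nu\to\infty$, we have

$$
\frac1\nu\ln\frac1{V_*}\to\frac\pi8 . \tag{8}
$$

A linear sawtooth attains this value.

There is also an integrated limit, analogous to Bode's sensitivity integral [14]:

$$
\limsup_{y\to\infty}\int_{-\infty}^{\infty}\frac{y^2}{B^2+y^2}\,\ln\frac{1}{|2D(B)|}\,dB\;\le\;\frac{\pi\Delta^2T}{4}. \tag{9}
$$

A drive can distribute locking along the bias axis, but the total is bounded. **The tangent drive attains equality in Eq. (9) for every period whenever $A\ge\Delta$.**

Finally, suppose that the first $N$ derivatives of $\epsilon$ with respect to $B$ vanish at some bias. Then

$$
N+1\le\frac{\Delta T}{\ln2}+4-4\log_2\big(1-e^{-\Delta T/2}\big). \tag{10}
$$

## IV. Sweet spots of arbitrary order under weak modulation

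We fix any nominal idle bias and denote the nominal qubit frequency by $\omega_0$. Let $p=(\delta B,g,\delta\Delta)$ collect the parameter errors.

The starting block $G_0$ is a flux pulse that exchanges the static eigenstates exactly at $p=0$. Appendix C gives such a pulse in the form of a square wave of arbitrarily small amplitude. We build $G_{N+1}$ by playing $G_N$ five times, with idle delays

$$
(\tau_1,\tau_2,\tau_3,\tau_4)=\frac1{\omega_0}\Big(0,\ \frac{2\pi}3,\ \frac{5\pi}3,\ \frac\pi3\Big) \tag{11}
$$

between the copies. The delays are the same at every level. Free precession takes the place of the carrier phases of a conventional composite pulse, so the construction is exact in the laboratory frame.

Let $r_N(p)$ be the amplitude for $G_N$ to leave the static ground state unchanged, and let $\eta=\omega_q/\omega_0-1$. Appendix C proves

$$
|r_{N+1}|\le\frac{7\pi}{3}|\eta|\,|r_N|+10|r_N|^3 . \tag{12}
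$$

Now use $G_N$ as one period of the drive. Then $D=\operatorname{Re}r_N$, and

$$
\epsilon=\frac\Omega2+O\big(|p|^{N+1}\big). \tag{13}
$$

**All derivatives of the splitting through order $N$, including the mixed ones, vanish in DC flux, drive amplitude and tunnel splitting.** The case $N=1$ has the same order as the double sweet spot of Ref. [1].

The protection also holds on a window that does not shrink with $N$. Suppose that $|r_0|\le\bar r$ and $|\eta|\le\bar\eta$ on the window, and that $q\equiv7\pi\bar\eta/3+10\bar r^2<1$. Then

$$
|D|\le\bar r\,q^N,\qquad T\le5^N\Big(T_0+\frac{2\pi}{3\omega_0}\Big), \tag{14}
$$

where $T_0$ is the duration of $G_0$. For $\bar r=0.04$ and $\bar\eta=0.002$, two applications of Eq. (12) give $|D|<2\times10^{-5}$.

## V. Coherence of the locked Floquet states

We adopt the Bloch–Redfield model of Refs. [1,2]. The bias and the relative amplitude fluctuate with spectra $2\pi a_B^2/|\omega|$ and $2\pi a_g^2/|\omega|$. Dielectric loss couples to $\sigma_z$, with

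$$
S_d(\omega)+S_d(-\omega)=c_d\,\omega^2\coth\frac{|\omega|}{2\Theta}
$$

at bath temperature $\Theta$.

We consider $\Gamma=1/T_1+1/T_\phi$, which bounds both $1/T_1$ and $1/T_{2R}$ from above. As usual, the rate description assumes $\Gamma T\ll1$. The undriven qubit has the dielectric relaxation rate

$$
\Gamma_d^{(0)}=c_d\Delta^2\coth\frac{\omega_q}{2\Theta}.
$$

Suppose that $|D|\le\delta\le1/2$ on a window in $(B,g)$. Appendix D shows that, except in a margin of width $O(\sqrt\delta/T)$ at its edge,

$$
\Gamma\le\Big(1+\sqrt2\,\frac{u_{\rm rms}}{\Delta}\Big)\Gamma_d^{(0)}
+\frac32a^2T+2\Lambda a\sqrt\delta . \tag{15}
$$

Here $a^2=a_B^2+u_{\rm rms}^2a_g^2$, and $\Lambda=\sqrt{|\ln\omega_{\rm ir}t_m|}$ is the usual cutoff factor.

The first term is the whole dielectric contribution, including dephasing. Because the drives of Sec. IV can be arbitrarily weak, it can be brought arbitrarily close to the undriven relaxation rate at the same bias. This holds at every bath temperature.

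The other two terms come from flux noise. Insert Eq. (14) and choose $N$ such that $(5/\sqrt q)^N$ is of order $\omega_0/a$. At fixed $\Lambda$, uniformly on the window,

$$
\Gamma_{\rm flux}=O\big(a^{2-\gamma}\big),\qquad
\gamma=\frac{\ln5}{\ln(5/\sqrt q)}<1 . \tag{16}
$$

The exponent $\gamma$ tends to zero as the window is made smaller.

By Eq. (6), any fixed drive has a nonzero slope somewhere in the window. This includes the drives of Refs. [1,2,5,8]. Its worst-case rate is then at least $\Lambda a_B\max|\partial_B\epsilon|$, which is linear in the noise. At a fixed ratio $a_g/a_B$, the improvement in worst-case flux dephasing grows at least as $a^{-(1-\gamma)}$ when the noise is reduced.

For the tangent drive, the same estimate with $T\propto\ln(1/a_B)$ gives a DC-flux contribution $O(a_B^2\ln(1/a_B))$. Its dielectric contribution is at most twice that of the undriven qubit at half flux. Its broadband amplitude noise depends on the clipping level, and we make no claim about it. Table I summarizes the results.

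**Table I.** Flatness of the quasienergy splitting.

| Drive | Amplitude | Splitting |
|---|---|---|
| Double sweet spots [1,2,5,8] | bounded | first derivatives vanish at the working point |
| Nested square wave | arbitrarily small | all derivatives through order $N$ vanish |
| Tangent | unbounded | within $\Omega e^{-\lambda T}$ of $\Omega/2$ at every bias |
| Any waveform | any | limited by Eqs. (6)–(10) |

## VI. Conclusions

We have extended the first-order double sweet spot of the Floquet fluxonium to arbitrary order and to extended plateaus. The tangent drive has a closed-form, exponentially flat splitting and saturates an integral bound obeyed by every waveform. Weak square-wave drives give exact double sweet spots of any order at any bias, with an arbitrarily small dielectric penalty.

The gain lies in the order of protection and in the worst case over a parameter window. We do not claim a longer coherence time than a perfectly calibrated first-order sweet spot. Higher circuit levels are outside the model, as is the drive-induced heating suggested in Ref. [1]. The period of our weak drives grows as $5^N$, whereas Eq. (10) only requires linear growth, and we have not closed this gap.

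## Appendix A: Quasienergies of the tangent drive

### 1. Definition and clipping error

On $|t|<T/2$, put $\theta(t)=\int_0^tu\,dt'$ and transform with $e^{-i\theta\sigma_z/2}$. The Hamiltonian becomes

$$
\frac B2\sigma_z+\frac\Delta2\big(e^{i\theta}\sigma_++e^{-i\theta}\sigma_-\big).
$$

It is bounded even for Eq. (3). For an odd waveform, $\theta$ is even, so the transformation preserves the trace of the one-period propagator.

Clipping changes $u$ only within $\tau_L=(T/\pi)\arctan(A/L)$ of each end of the interval. There the transformed Hamiltonian changes by at most $\Delta$ in norm. Duhamel's formula shows that the clipped trace $D_L$ converges, with

$$
|D_L-D|\le2\Delta\tau_L\le\frac2\pi\frac{\Delta TA}{L}.
$$

The convergence is also locally uniform for complex $B$.

### 2. Closed form

Define the entire function $F(z)=\cos\big(\tfrac T2\sqrt{\Delta^2+z^2}\big)$. Equation (4) is the restriction to real $B$ of

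$$
D=\frac{F(B+iA)+F(B-iA)}{2\cosh(AT/2)} . \tag{A1}
$$

*Proof:* As in the classic solvable two-level models [15], we continue the equation to complex time. The Hamiltonian is meromorphic and periodic, with one pole per period, at $t=T/2$. Let $U_\pm$ propagate from $0$ to $T$ along paths that pass above and below this pole.

Deform the upper path into the three segments $0\to ih\to T+ih\to T$. By periodicity, the two vertical segments give mutually inverse matrices, which drop out of the trace. On the horizontal segment, $\tan(\Omega t/2)\to i$ uniformly as $h\to\infty$. The lower path gives $-i$ instead. Hence

$$
\operatorname{tr}U_\pm=2F(B\pm iA). \tag{A2}
$$

Next put $\tau=t-T/2$ and $\rho=A/\Omega$. Near the pole the Schrödinger equation reads

$$
\psi'=\big(i\rho\sigma_z/\tau+\text{analytic}\big)\psi .
$$

The exponents $\pm i\rho$ do not differ by an integer. There is therefore a fundamental solution $P(\tau)\tau^{i\rho\sigma_z}$, with $P$ analytic and $P(0)=1$ [16]. For a small fixed $\tau_0>0$, the transfer matrices from $-\tau_0$ to $\tau_0$ above and below the pole are

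$$
M_\pm=P(\tau_0)\,e^{\pm\pi\rho\sigma_z}P(-\tau_0)^{-1}.
$$

For the clipped drive, the transfer matrix along the real axis is

$$
P(\tau_0)\,R\,\big[P(\tau_L)^{-1}K_LP(-\tau_L)\big]R^{-1}P(-\tau_0)^{-1},
$$

where $R=(\tau_0/\tau_L)^{i\rho\sigma_z}$ is unitary and $K_L$ propagates across the clipped interval.

On that interval the drive has zero net area, and the duration tends to zero. Thus $K_L\to1$ and the bracket tends to $1$. The limiting transfer matrix is

$$
P(\tau_0)P(-\tau_0)^{-1}=\frac{M_++M_-}{2\cosh\pi\rho}.
$$

The rest of the period is common to all three paths, so $U=(U_++U_-)/(2\cosh\pi\rho)$. Since $\pi\rho=AT/2$, Eq. (A2) gives Eq. (A1). ∎

As checks, Eq. (A1) gives $\cos(BT/2)$ for $\Delta=0$ and $\cos(\omega_qT/2)$ for $A\to0$.

### 3. Locking

Write $z=B+iA=\Delta\sinh(\alpha+i\beta)$ with $\alpha\ge0$ and $0<\beta<\pi$. Then $k=\sqrt{\Delta^2+z^2}$ can be taken to be $\Delta\cosh(\alpha+i\beta)$, and $\operatorname{Im}k=A\tanh\alpha$.

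From $|z|^2=\Delta^2(\sinh^2\alpha+\sin^2\beta)$ we get $\cosh^2\alpha\le1+|z|^2/\Delta^2$. Therefore

$$
A-\operatorname{Im}k=\frac{A}{\cosh^2\alpha\,(1+\tanh\alpha)}
\ge\frac{A\Delta^2}{2(\Delta^2+|z|^2)} .
$$

Because $F$ is even, it follows for every $z$ that

$$
|F(z)|\le\exp\Big[\frac T2|\operatorname{Im}z|\Big(1-\frac{\Delta^2}{2(\Delta^2+|z|^2)}\Big)\Big]. \tag{A3}
$$

Together with $\cosh(AT/2)\ge e^{AT/2}/2$, this proves Eq. (5).

The exponent in Eq. (A3) is Lipschitz in $z$ with constant at most $T$. For complex shifts of $B$ and $A$ of size at most $1/T$, the denominator of Eq. (A1) stays above a numerical constant times $e^{AT/2}$. Hence $|D|\le Ce^{-\lambda T}$ on this complex neighborhood. Cauchy's estimate applied to $\epsilon=\Omega/2-(2/T)\arcsin D$ gives the derivative bounds.

## Appendix B: Limits for arbitrary waveforms

### 1. Growth at complex bias

We absorb $B_0$ into $u$ and treat $B$ as a complex spectral parameter, as in the Zakharov–Shabat problem [17]. The function $D(B)$ is entire and satisfies $|D|\le e^{|\operatorname{Im}B|T/2}$. For $y>\Delta$ and $c\in[-1,1]$, it also satisfies

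$$
|D(iy)-c|\ge\tfrac12e^{\kappa T/2}\big(1-e^{-\kappa T/2}\big)^2 . \tag{B1}
$$

*Proof:* At $B=iy$, the ratio $\zeta=\psi_2/\psi_1$ obeys

$$
\dot\zeta=-(y-iu)\zeta-\frac{i\Delta}2(1-\zeta^2),
\qquad
\frac{d|\zeta|}{dt}\le-y|\zeta|+\frac\Delta2(1+|\zeta|^2).
$$

The last expression vanishes at $|\zeta|=(y-\kappa)/\Delta$ and is negative just above that value. The closed disk of this radius is therefore invariant. By Brouwer's theorem, the one-period map has a fixed point in the disk.

The corresponding Floquet solution has a multiplier $\mu$ with

$$
\ln|\mu|\ge\int_0^T\frac{y-\Delta|\zeta|}{2}\,dt\ge\frac{\kappa T}2 .
$$

Write $c=\cos\chi$ and use $D=(\mu+\mu^{-1})/2$. Then

$$
|D-c|=\frac{|\mu-e^{i\chi}|\,|\mu-e^{-i\chi}|}{2|\mu|}
\ge\frac{(|\mu|-1)^2}{2|\mu|}\ge\cosh\frac{\kappa T}2-1,
$$

which is Eq. (B1). The bound passes to the limit of clipped drives. ∎

### 2. Window and order

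By Eq. (2), there is a $c\in[-1,1]$ with $|D-c|\le V/4$ on the window. The function $f(B)=e^{iBT/2}(D-c)$ is analytic and bounded by $2$ in the upper half-plane. Subharmonicity gives the Poisson inequality [18]

$$
\ln|f(iy)|\le\frac1\pi\int\frac{y}{B^2+y^2}\ln|f(B)|\,dB . \tag{B2}
$$

The window carries Poisson weight $(2/\pi)\arctan(W/y)$. Hence

$$
\ln|f(iy)|\le\ln2-\frac2\pi\arctan\frac Wy\,\ln\frac8V .
$$

Combining this with Eq. (B1) proves Eq. (6).

For Eq. (10), note that $D-D(0)$ has a zero of order at least $N+1$. It is bounded by $2e^{\Delta T}$ on $|B|=2\Delta$. The Schwarz lemma bounds it by $2e^{\Delta T}2^{-(N+1)/2}$ at $B=i\sqrt2\Delta$. Comparison with Eq. (B1), where now $\kappa=\Delta$, gives the result.

### 3. Sharpness of $\pi/8$

Set $y=\nu^{1/3}W$ in Eq. (6) and let $W/\Delta\to\infty$ at fixed $\nu$. The right side tends to

$$
\frac{\pi\,(\nu^{2/3}/4+\ln4)}{2\arctan\nu^{-1/3}}=\frac{\pi\nu}8+O(\nu^{1/3}).
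$$

For the converse, take $u=vt$ on $|t|<T/2$, with $v=2bW/T$ and $b>1$. In the same limit, $\Delta^2/v=\nu/2b$ stays fixed. Measured in units of $v^{-1/2}$, both ends of the sweep recede to infinity from the crossing, uniformly on the window.

The Landau–Zener formula [19] then gives

$$
|D|\le|U_{11}|\to e^{-\pi\Delta^2/4v}=e^{-\pi\nu/8b}.
$$

Since $V\le2\pi\max|D|$ and $b$ can be arbitrarily close to $1$, Eq. (8) follows.

### 4. The integrated limit and its saturation

Take $c=0$ in Eqs. (B1) and (B2). The integral in Eq. (9) is at most

$$
-\pi y\ln|2f(iy)|\le\pi y\Big[\frac{(y-\kappa)T}2-2\ln\big(1-e^{-\kappa T/2}\big)\Big]\to\frac{\pi\Delta^2T}4 .
$$

Now consider the tangent drive with $A\ge\Delta$. The zeros of $F$ satisfy $z_j^2=[(2j+1)\pi/T]^2-\Delta^2$. They form real pairs, or imaginary pairs $\pm iv_j$ with $v_j<\Delta$. As a function of $z^2$, $F$ has order $1/2$, so it equals a constant times the product over these pairs.

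Let $\operatorname{Im}B>0$. For a real zero, $|B+iA-z_j|>|B-iA-z_j|$. For an imaginary pair,

$$
|B+i(A\mp v_j)|>|B-i(A\mp v_j)| .
$$

Thus $|F(B+iA)|>|F(B-iA)|$, and Eq. (A1) has no zeros in the upper half-plane.

Expanding Eq. (A1) also gives

$$
2f(iy)=1-\frac{\Delta^2T}{4y}+O(y^{-2}).
$$

The bounded function $f$ has no zeros in the upper half-plane, is analytic across the real axis, and does not decay exponentially along the imaginary axis. Its inner factor is therefore trivial, and Eq. (B2) is an equality [18]. The expansion then gives equality in Eq. (9).

## Appendix C: The nested square wave

### 1. Starting block

The static precession axis lies in the $xz$ plane, at angle $\arctan(B/\Delta)$ from $x$. For an integer $m\ge2$, choose a constant $u_1$ that tilts this axis by $\pi/2m$ toward $x$ (in either direction if $B=0$).

Hold $u=u_1$ for half a precession period, and then hold $u=0$ for half a precession period. Two half-turns about axes separated by $\pi/2m$ compose to a rotation by $\pi/m$ about $y$. Repeating the pair $m$ times gives a rotation by $\pi$ about $y$, which exchanges the static eigenstates exactly. The amplitude $|u_1|$ tends to zero as $m\to\infty$.

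### 2. Recursion

In the static eigenbasis at the actual parameter values, write

$$
G_N=\begin{pmatrix}r&-s^*\\ s&r^*\end{pmatrix}.
$$

The $i$th delay acts as $\operatorname{diag}(e^{i\phi_i/2},e^{-i\phi_i/2})$, with $\phi_i=(1+\eta)\omega_0\tau_i$.

*Proof of Eq. (12):* Expand $r_{N+1}$ as a sum over paths, in which each of the five blocks either flips the state or leaves it unchanged. A returning path has one, three or five blocks without a flip. The last two classes contribute at most

$$
10|r|^3|s|^2+|r|^5\le10|r|^3 .
$$

Suppose that block $j$ is the only one without a flip. It contributes $r$ for odd $j$ and $r^*$ for even $j$. The four flips contribute $|s|^4$. Up to a phase independent of $j$, the delays contribute $e^{i\psi_j}$, where $\psi_j=\sum_{i<j}(-1)^i\phi_i$. Equation (11) gives

$$
(\psi_1,\dots,\psi_5)=(1+\eta)\Big(0,\ 0,\ \frac{2\pi}3,\ -\pi,\ -\frac{2\pi}3\Big).
$$

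The five paths therefore sum, up to a phase, to

$$
|s|^4\Big[r\big(1+e^{i\psi_3}+e^{i\psi_5}\big)+r^*\big(1+e^{i\psi_4}\big)\Big].
$$

Both sums in parentheses vanish at $\eta=0$. Their moduli are at most $4\pi|\eta|/3$ and $\pi|\eta|$, respectively. This proves Eq. (12). ∎

Both $r_0$ and $\eta$ are smooth in $p$ and vanish at $p=0$. Induction gives $r_N=O(|p|^{N+1})$, which proves Eq. (13).

If $q<1$, induction also gives $|r_{N+1}|\le q|r_N|$ throughout the window. The durations obey $T_{N+1}=5T_N+8\pi/(3\omega_0)$. These two facts give Eq. (14).

## Appendix D: Decoherence rates

### 1. Filter weights

Let $\mathbf X,\mathbf Y,\mathbf Z$ be the unit vectors that represent $\sigma_x,\sigma_y,\sigma_z$ in the Heisenberg picture. As in the space-curve description of qubit control [20], they obey

$$
\dot{\mathbf Z}=\Delta\mathbf Y,\qquad
\dot{\mathbf Y}=(B+u)\mathbf X-\Delta\mathbf Z,\qquad
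\dot{\mathbf X}=-(B+u)\mathbf Y . \tag{D1}
$$

Expand $\mathbf Z=\sum_j\mathbf Z_je^{i\omega_jt}$, where the frequencies have the form $k\Omega$ or $k\Omega\pm\epsilon$. The weights $w_j=|\mathbf Z_j|^2$ satisfy

$$
\sum_jw_j=1,\qquad\sum_jw_j\omega_j^2=\Delta^2, \tag{D2}
$$

by Parseval's identity for $\mathbf Z$ and $\dot{\mathbf Z}$.

Adding the relaxation, excitation and dephasing rates of Refs. [1,2] shows that a bath coupled to $\sigma_z$ contributes

$$
\sum_jw_j\,[S(\omega_j)+S(-\omega_j)] \tag{D3}
$$

to $\Gamma$. The zero-frequency term of the $1/f$ noise is replaced by

$$
\Lambda\sqrt{a_B^2(\partial_B\epsilon)^2+a_g^2(\partial_g\epsilon)^2}. \tag{D4}
$$

Locking makes the two families $k\Omega\pm\epsilon$ nearly coincide, but this does not affect Eq. (D3). Their coefficient vectors are orthogonal, so merging them preserves the total weight. The averaged Bloch damping matrix is

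$$
\sum_j[S(\omega_j)+S(-\omega_j)]\big(w_j-\operatorname{Re}\mathbf Z_j\mathbf Z_j^\dagger\big).
$$

With or without merging, its eigenvalues are bounded by Eq. (D3).

### 2. Dielectric loss

Take Fourier components of Eq. (D1) and eliminate $\mathbf X_j$ and $\mathbf Y_j$:

$$
i\omega_j(\omega_q^2-\omega_j^2)\mathbf Z_j
=\Delta\big[i\omega_j(u\mathbf X)_j-B(u\mathbf Y)_j\big].
$$

Apply the Cauchy–Schwarz inequality and use $(\omega_q+|\omega_j|)^2\ge\omega_j^2+B^2$. Summing over $j$ gives

$$
\sum_jw_j\,\omega_j^2(\omega_q-|\omega_j|)^2\le2\Delta^2u_{\rm rms}^2 . \tag{D5}
$$

By Eq. (D2), the dielectric contribution $\Gamma_d$ satisfies

$$
\Gamma_d-\Gamma_d^{(0)}
=c_d\sum_jw_j\omega_j^2\Big[\coth\frac{|\omega_j|}{2\Theta}-\coth\frac{\omega_q}{2\Theta}\Big].
$$

Only terms with $|\omega_j|<\omega_q$ can be positive. Since $\coth x-1/x$ is increasing,

$$
\Gamma_d-\Gamma_d^{(0)}
\le\frac{2\Theta c_d}{\omega_q}\sum_{|\omega_j|<\omega_q}w_j|\omega_j|(\omega_q-|\omega_j|)
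\le\frac{2\Theta c_d}{\omega_q}\sqrt2\,\Delta u_{\rm rms}.
$$

The last step uses Cauchy–Schwarz and Eq. (D5). Because $\Gamma_d^{(0)}\ge2\Theta c_d\Delta^2/\omega_q$, we obtain the first term of Eq. (15).

For a drive of any amplitude, Eq. (D2) and the inequalities $\max(1,1/x)\le\coth x\le1+1/x$ give

$$
\Gamma_d\le c_d(\Delta^2+2\Theta\Delta)\le2c_d\Delta^2\coth\frac{\Delta}{2\Theta}.
$$

This is the bound quoted for the tangent drive.

### 3. Flux noise

If $|D|\le1/2$, then $|\epsilon-\Omega/2|\le\Omega/6$. Every nonzero filter frequency therefore has $|\omega_j|\ge\Omega/3$.

The couplings are $\delta B\,\sigma_z/2$ and $g\,u\,\sigma_z/2$. The vectors $\mathbf Z$ and $u\mathbf Z$ carry total weights $1$ and $u_{\rm rms}^2$. The nonzero frequencies thus contribute at most

$$
\frac{\pi a^2}{\Omega/3}=\frac32a^2T .
$$

It remains to bound Eq. (D4). The Dyson expansion gives $|\partial_B^2D|\le T^2/4$. If $|D|\le\delta$ within a distance $h$ of the working point, Taylor's theorem gives

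$$
|\partial_BD|\le\frac\delta h+\frac{hT^2}8 .
$$

Choosing $h=2\sqrt{2\delta}/T$ yields $|\partial_BD|\le T\sqrt{\delta/2}$. For $\delta\le1/2$, Eq. (2) then gives $|\partial_B\epsilon|\le2\sqrt\delta$.

Similarly, $|\partial_g^2D|\le(u_{\rm rms}T)^2/4$. The same argument, with margin $2\sqrt{2\delta}/(u_{\rm rms}T)$, gives $|\partial_g\epsilon|\le2u_{\rm rms}\sqrt\delta$. Equation (D4) is therefore at most $2\Lambda a\sqrt\delta$, which completes the proof of Eq. (15). ∎
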